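\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\ProxGD}{\mathsf{ClippedProx}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{Heavy-Tailed Private Stochastic Convex Optimization:\\ A Short Proof by One-Point Comparison}
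\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asi, Liu and Tian obtained near-optimal rates for differentially private stochastic convex optimization (DP-SCO) when the Lipschitz constants of the sample functions have only $k$ bounded moments. We give a short proof of their theorem. It compares the iterates of noisy clipped gradient descent directly with a proximal point of the population loss, so it needs no empirical minimizer, no generalization theorem, and no boosting of the success probability. The only outside tools are basic properties of concentrated differential privacy (CDP) and Bernstein's inequality for vectors.

The proof also gives a stronger statement. Under $\rho$-CDP, on a domain of unit diameter, at most $n^2$ gradient queries yield excess loss $O\big(G_2\sqrt{q/n}+G_k(\sqrt{d+q}/(n\sqrt\rho))^{1-1/k}\big)$ with probability $1-\delta$, where $q=\log\frac9\delta$ and $G_j^j$ bounds the $j^{\text{th}}$ moment of the Lipschitz constant.
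\end{abstract}

\section{Introduction}\label{sec:intro}

In DP-SCO we receive $n$ independent samples from a distribution $\calP$, each of which specifies a convex function $f(\cdot;s)$ on a convex set $\X\subset\R^d$ of diameter $D$. The task is to output, privately, a point $x\in\X$ whose population loss
\[F(x):=\E_{s\sim\calP}[f(x;s)]\]
exceeds $\min_\X F$ by as little as possible. Optimal rates have been known since \cite{BFTT19,FKT20} when the sample functions share one Lipschitz bound. In the heavy-tailed version of the problem, the Lipschitz constant $L_s$ of $f(\cdot;s)$ is unknown and possibly unbounded, and one assumes only that $\E L_s^2\le G_2^2$ and $\E L_s^k\le G_k^k$ for some $k\ge2$. The benchmark under $\rho$-CDP is the lower bound of \cite{LR23} on the expected excess loss, which has order
\begin{equation}\label{eq:lower}
\frac{G_2D}{\sqrt n}+G_kD\left(\frac{\sqrt d}{n\sqrt\rho}\right)^{1-\frac1k}.
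\end{equation}

Asi, Liu and Tian were the first to reach \eqref{eq:lower} up to logarithmic factors without further assumptions. Their main theorem \cite[Theorem 1]{ALT24} gives a $\rho$-CDP algorithm that queries $O(\max(n^2,n^3\rho/d))$ sample gradients and, with probability at least $1-\delta$, has excess loss\footnote{In \eqref{eq:alt}, $\log\frac1\delta$ is understood to be bounded below by a constant, say $\delta\le\frac12$. The proof in \cite{ALT24} opens with such a convention. Theorem~\ref{thm:main} is stated with $\log\frac9\delta$ and holds for all $\delta\in(0,1)$.}
\begin{equation}\label{eq:alt}
O\left(G_2D\sqrt{\frac{\log\frac1\delta}{n}}+G_kD\left(\frac{\sqrt d\log\frac1\delta}{n\sqrt\rho}\right)^{1-\frac1k}\right).
\end{equation}

Their algorithm approximates a sequence of proximal points of $F$, and most of the proof concerns a single such step. The domain is first restricted to a ball. A function-value analysis of clipped gradient descent, with a bound on the clipping bias, puts a weighted average of the iterates near a regularized empirical minimizer. A generalization theorem from \cite{LR23} then puts that minimizer near the proximal point. Since this succeeds only with constant probability, the step is repeated on disjoint subsamples and the results are combined by geometric aggregation. The number of repetitions is chosen by a case analysis on $\delta$.

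\subsection{Our contributions}

\paragraph{A short proof (Section~\ref{sec:main}).}
We keep the outer loop of \cite{ALT24} and replace everything inside it by one run of noisy clipped gradient descent, whose last iterate is returned. The analysis has two steps.

First, the proximal point $p$ is defined by the population, so it does not depend on the current batch. A sample with $L_s$ below the clipping threshold is never clipped, so its gradient is monotone, and its gradient at any iterate can be compared with its gradient at $p$. The remaining samples are rare and have bounded effect. Hence all we need from the data is the concentration of three averages of bounded independent variables (Lemma~\ref{lem:onepoint}).

Second, with step size $\frac1{\lambda t}$, the rescaled error $\lambda t(y_t-p)$ of the $t^{\text{th}}$ iterate behaves like a Gaussian random walk from the origin with a small outward drift. One telescoping inequality bounds its norm (Proposition~\ref{prop:solver}). Both steps have exponential tails, so there is nothing to boost.

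\paragraph{Sharper guarantees (Sections~\ref{ssec:localize} and~\ref{ssec:expect}).}
The resulting Theorem~\ref{thm:main} implies the guarantee of \cite{ALT24} and improves it in two respects. The number of queries is at most $n^2$ for every $\rho$, and the factor $\sqrt d\log\frac1\delta$ in \eqref{eq:alt} becomes $\sqrt{d+\log\frac1\delta}$. In particular, \eqref{eq:alt} is not the optimal high-probability rate, as \cite{ALT24} conjectured it might be. Integrating the tail gives \eqref{eq:lower} in expectation with no logarithmic factor (Corollary~\ref{cor:expect}). In \cite{ALT24}, that bound required either known per-sample Lipschitz bounds or a smooth generalized linear model.

\subsection{Prior work}

Heavy-tailed DP-SCO was studied in \cite{WXDX20,KLZ22,LR23} before \cite{ALT24}. The work \cite{ZWL24} treats smooth objectives under a different, directional moment assumption. Lowy has since extended the theory to pure privacy \cite{Low26a} and to user-level privacy \cite{Low26b}. Both extensions retain the reduction of \cite{ALT24}, including its regularized empirical problems and its aggregation step. We know of no earlier proof of \eqref{eq:alt} that avoids these.

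Several ingredients below are borrowed. The outer loop and its telescoping analysis are the population-level localization of \cite[Section 3.3]{ALT24}, which builds on \cite{FKT20}; the same inexact proximal point inequality appears in \cite{DDXZ21}. We reprove it in a few lines. Separating samples according to $L_s$ is the idea of \cite[Section 4]{ALT24}, where the algorithm is given a bound on each $L_s$ and discards the large ones. Here the separation occurs only in the analysis. Controlling a strongly convex estimator through the empirical gradient at the population minimizer is classical; see e.g.\ \cite{HS16}. The step size $\frac1{\lambda t}$ and high-probability bounds on the distance of the last iterate are also standard \cite{RSS12,HLPR19}, as is the use of a smooth surrogate for the norm in martingale estimates \cite{Pin94}. Our contribution is the observation that the comparison at the population minimizer survives clipping and can be applied to the private iterates themselves.

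\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.}
We write $[m]:=\{1,\dots,m\}$, $\norm{\cdot}$ for the Euclidean norm, and $\log$ for the natural logarithm. The Euclidean projection onto $\X$ is $\Pi_\X$; it is $1$-Lipschitz. For $C>0$, the clipping map $\Pi_C$ is the projection onto the ball of radius $C$ about the origin.

\paragraph{Differential privacy.}
Two datasets of equal size are \emph{neighboring} if they differ in one entry.

\begin{definition}[CDP]
A mechanism $\mathcal M$ is $\rho$-CDP if, for all neighboring $\calD,\calD'$ and all $\alpha>1$, the order-$\alpha$ R\'enyi divergence of $\mathcal M(\calD)$ from $\mathcal M(\calD')$ is at most $\alpha\rho$.
\end{definition}

\begin{fact}[\cite{BS16}]\label{fact:cdp}
If a statistic with values in $\R^d$ changes by at most $\Delta$ in norm between neighboring datasets, then releasing it with added $\mathcal N(0,\sigma^2\mathbf I_d)$ noise is $\frac{\Delta^2}{2\sigma^2}$-CDP. CDP parameters add under adaptive composition and are preserved by postprocessing.
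\end{fact}

\paragraph{Private SCO.}
We work in the setting of \cite{ALT24}, using only the second and $k^{\text{th}}$ moments.

\begin{definition}[$k$-heavy-tailed private SCO]\label{def:sco}
Let $\X\subset\R^d$ be compact and convex with diameter $D>0$, and let $\calP$ be a distribution on a set $\calS$. Each $s\in\calS$ gives a convex, continuously differentiable function $f(\cdot;s)$ on $\X$. For some $k\ge2$ and $G_2,G_k>0$, the constants $L_s:=\max_{x\in\X}\norm{\nabla f(x;s)}$ satisfy
\[\E_{s\sim\calP}[L_s^2]\le G_2^2,\qquad \E_{s\sim\calP}[L_s^k]\le G_k^k.\]
An algorithm knows $\X,k,G_2,G_k$, but not the $L_s$, and accesses its samples by querying gradients $\nabla f(x;s)$. It must be private on every dataset. We set $F(x):=\E_{s\sim\calP}[f(x;s)]$ and fix a minimizer $x^\star$ of $F$ over $\X$.
\end{definition}

By dominated convergence, $\nabla F(x)=\E[\nabla f(x;s)]$. Since $\E L_s\le G_2$, we have $\norm{\nabla F}\le G_2$ on $\X$, so $F$ is $G_2$-Lipschitz. For a clipping threshold $C>0$, we will use the tail mass
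\begin{equation}\label{eq:tau}
\tau:=\E\left[L_s\ind_{L_s>C}\right]\le\min\left(\frac{G_2^2}{C},\frac{G_k^k}{C^{k-1}}\right).
\end{equation}
The inequality holds because $L_s\ind_{L_s>C}\le L_s^j/C^{j-1}$ for $j\in\{2,k\}$.

\paragraph{Concentration.}
We need the vector Bernstein inequality and two Gaussian Chernoff bounds.

\begin{fact}[{\cite[Theorem 3.4]{Pin94}}]\label{fact:bernstein}
Let $Y_1,\dots,Y_m$ be i.i.d.\ vectors in a Euclidean space with $\norm{Y_1}\le C$ and $\E\norm{Y_1}^2\le G^2$. For every $u>0$, with probability at least $1-2e^{-u}$,\footnote{The cited theorem is Bennett's inequality for vectors. Its usual Bernstein form says that a sum of independent centered vectors, each of norm at most $c$ and with total second moment at most $v$, has norm at least $r$ with probability at most $2\exp(-r^2/(2v+\frac23cr))$. Take $c=2C$, $v=mG^2$ and $r=\sqrt{2vu}+\frac23cu$.}
\[\Big\|\frac1m\sum_{j\in[m]}Y_j-\E Y_1\Big\|\le2\left(G\sqrt{\frac um}+\frac{Cu}m\right).\]
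\end{fact}

\begin{fact}\label{fact:gauss}
Let $\xi_1,\dots,\xi_m\sim\mathcal N(0,\sigma^2\mathbf I_d)$ be independent, and let each $z_t$ be a function of $\xi_1,\dots,\xi_{t-1}$ with $\norm{z_t}\le1$. For $u>0$ put $\nu:=\sigma\sqrt{m(d+u)}$. With probability at least $1-2e^{-u}$,
\[\sum_{t\in[m]}\ip{z_t}{\xi_t}\le2\nu\qquad\text{and}\qquad\sum_{t\in[m]}\norm{\xi_t}^2\le4\nu^2.\]
\end{fact}
\begin{proof}
Conditioning on one $\xi_t$ at a time gives $\E\exp(\theta\sum_t\ip{z_t}{\xi_t})\le\exp(m\theta^2\sigma^2/2)$ for all $\theta$. Also $\E\exp(\sum_t\norm{\xi_t}^2/(4\sigma^2))=2^{md/2}\le e^{md/2}$. By Markov's inequality, the two sums exceed $\sigma\sqrt{2mu}\le2\nu$ and $\sigma^2(2md+4u)\le4\nu^2$, respectively, with probability at most $e^{-u}$ each.
\end{proof}

\section{Heavy-Tailed Private SCO}\label{sec:main}

Throughout this section we are in the setting of Definition~\ref{def:sco}. Section~\ref{ssec:onepoint} isolates what we need from a random batch. Section~\ref{ssec:solver} uses it to approximate one proximal point of $F$, and Section~\ref{ssec:localize} chains these steps to prove the main theorem.

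\subsection{Comparing clipped gradients at one point}\label{ssec:onepoint}

For a batch $\calD=(s_1,\dots,s_m)$, the average clipped gradient is
\[g_\calD(y):=\frac1m\sum_{j\in[m]}\Pi_C(\nabla f(y;s_j)).\]
This vector field need not be monotone. It is, however, nearly monotone relative to any single point fixed in advance.

\begin{lemma}\label{lem:onepoint}
Fix $p\in\X$, $C>0$ and $u\ge1$, and let $\calD\sim\calP^m$. With $\tau$ as in \eqref{eq:tau}, put
\[\kappa:=2\left(G_2\sqrt{\frac um}+\frac{Cu}m\right),\qquad b:=2\kappa+2\tau,\qquad M:=2G_2+\kappa.\]
With probability at least $1-6e^{-u}$, every $y\in\X$ satisfies
\begin{equation}\label{eq:onepoint}
\ip{g_\calD(y)-\nabla F(p)}{y-p}\ge-b\norm{y-p}\qquad\text{and}\qquad\norm{g_\calD(y)-\nabla F(p)}\le M.
\end{equation}
\end{lemma}
\begin{proof}
Define three functions of a sample, none of which involves $y$:
\[U_s:=\nabla f(p;s)\ind_{L_s\le C},\qquad V_s:=C\ind_{L_s>C},\qquad W_s:=\min(L_s,C).\]
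For every $s$ and every $y\in\X$,
\begin{equation}\label{eq:persample}
\ip{\Pi_C(\nabla f(y;s))}{y-p}\ge\ip{U_s}{y-p}-V_s\norm{y-p},\qquad\norm{\Pi_C(\nabla f(y;s))}\le W_s.
\end{equation}
Indeed, if $L_s\le C$ then no clipping occurs, and the first inequality is monotonicity of the gradient of a convex function. If $L_s>C$, it is Cauchy--Schwarz. The second inequality is immediate.

The means satisfy $\norm{\E U_s-\nabla F(p)}\le\tau$, $\E V_s\le\tau$ and $\E W_s\le G_2$. Each of $U_s,V_s,W_s$ has norm at most $\min(L_s,C)$, so Fact~\ref{fact:bernstein} applies to each with $G=G_2$. Thus, with probability at least $1-6e^{-u}$, their averages over the batch obey
\[\norm{\bar U-\nabla F(p)}\le\kappa+\tau,\qquad\bar V\le\kappa+\tau,\qquad\bar W\le G_2+\kappa.\]
Averaging \eqref{eq:persample} over the batch and using $\norm{\nabla F(p)}\le G_2$ gives \eqref{eq:onepoint}.
\end{proof}

\subsection{Private population proximal solver}\label{ssec:solver}

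Given a center $\bar x\in\X$ and $\lambda>0$, we wish to approximate the proximal point
\begin{equation}\label{eq:prox}
p:=\argmin_{x\in\X}\left\{F(x)+\frac\lambda2\norm{x-\bar x}^2\right\}.
\end{equation}
Algorithm~\ref{alg:solver} does so by noisy projected gradient descent.

\begin{algorithm}[ht]
\caption{$\ProxGD(\calD,\bar x,\lambda,C,\rho)$}\label{alg:solver}
\begin{algorithmic}[1]
\State \textbf{Input:} batch $\calD\in\calS^m$, center $\bar x\in\X$, parameters $\lambda,C,\rho>0$
\State $y_0\gets\bar x$, \ $\sigma^2\gets\frac{2C^2}{m\rho}$
\For{$t=1,\dots,m$}
\State $\xi_t\sim\mathcal N(0,\sigma^2\mathbf I_d)$
\State $y_t\gets\Pi_\X\Big(y_{t-1}-\frac1{\lambda t}\big(g_\calD(y_{t-1})+\xi_t+\lambda(y_{t-1}-\bar x)\big)\Big)$\label{line:update}
\EndFor
\State \textbf{return} $y_m$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:solver}
Algorithm~\ref{alg:solver} is $\rho$-CDP and queries at most $m^2$ sample gradients. If $\bar x$ is fixed and $\calD\sim\calP^m$, then for every $u\ge1$, with probability at least $1-8e^{-u}$,
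\[\norm{y_m-p}\le\frac{12}\lambda\Err(m,u),\quad\text{where}\quad\Err(m,u):=G_2\sqrt{\frac um}+\frac{Cu}m+\frac{C\sqrt{d+u}}{m\sqrt\rho}+\tau.\]
\end{proposition}
\begin{proof}
Each of the $m$ steps queries $m$ gradients. Replacing one sample changes $g_\calD(y)$ by at most $\frac{2C}m$, so by Fact~\ref{fact:cdp} each step is $\frac\rho m$-CDP and the whole run is $\rho$-CDP.

For utility, note that $p$ does not depend on $\calD$. By Lemma~\ref{lem:onepoint}, at a cost of $6e^{-u}$ in probability, we may fix a batch satisfying \eqref{eq:onepoint}. Only the noise is then random. First-order optimality in \eqref{eq:prox} says that, for every $t\ge1$,
\[p=\Pi_\X\Big(p-\tfrac1{\lambda t}\big(\nabla F(p)+\lambda(p-\bar x)\big)\Big).\]
Put $w_t:=\lambda t(y_t-p)$ and $h_t:=g_\calD(y_{t-1})-\nabla F(p)$. Subtract the last display from Line~\ref{line:update}, use that $\Pi_\X$ is $1$-Lipschitz, and multiply by $\lambda t$. Together with \eqref{eq:onepoint}, this gives
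\begin{equation}\label{eq:walk}
w_0=0,\qquad\norm{w_t}\le\norm{w_{t-1}-h_t-\xi_t},\qquad\ip{h_t}{w_{t-1}}\ge-b\norm{w_{t-1}},\qquad\norm{h_t}\le M.
\end{equation}

We follow this walk with the smoothed norm $\phi(w):=\sqrt{a^2+\norm w^2}$, where $a:=M\sqrt m+2\nu$ and $\nu:=\sigma\sqrt{m(d+u)}$. Since $\phi(w-v)^2=\phi(w)^2-2\ip wv+\norm v^2$ and $\phi\ge a$, concavity of the square root yields
\[\phi(w-v)\le\phi(w)-\frac{\ip wv}{\phi(w)}+\frac{\norm v^2}{2a}.\]
Take $w=w_{t-1}$ and $v=h_t+\xi_t$, and let $z_t:=-w_{t-1}/\phi(w_{t-1})$. This vector has norm at most $1$ and is determined by $\xi_1,\dots,\xi_{t-1}$. By \eqref{eq:walk} and $\frac12\norm v^2\le\norm{h_t}^2+\norm{\xi_t}^2$,
\[\phi(w_t)\le\phi(w_{t-1})+b+\ip{z_t}{\xi_t}+\frac{M^2+\norm{\xi_t}^2}a.\]
Sum over $t\in[m]$, starting from $\phi(w_0)=a$, and apply Fact~\ref{fact:gauss}. Except with probability $2e^{-u}$,
\[\norm{w_m}\le a+mb+2\nu+\frac{mM^2+4\nu^2}a\le mb+2a+2\nu=mb+2M\sqrt m+6\nu.\]
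Finally, divide by $m$. We have $M/\sqrt m\le2\kappa$ because $u\ge1$, and $\nu=C\sqrt{2(d+u)/\rho}$. Therefore
\[\lambda\norm{y_m-p}\le6\kappa+2\tau+\frac{9C\sqrt{d+u}}{m\sqrt\rho}\le12\,\Err(m,u).\qedhere\]
\end{proof}

\subsection{Population-level localization}\label{ssec:localize}

Following \cite{ALT24}, we take proximal steps on fresh batches with geometrically increasing regularization. Given $n$, $\rho$ and $\delta$, define
\begin{equation}\label{eq:params}
q:=\log\frac9\delta,\quad\gamma:=\frac{\sqrt{d+q}}{n\sqrt\rho},\quad R:=G_2\sqrt{\frac qn}+G_k\gamma^{1-\frac1k},\quad C:=\min\left(G_2\sqrt{\frac nq},\;G_k\gamma^{-\frac1k}\right).
\end{equation}

\begin{algorithm}[ht]
\caption{$\mathsf{LocalizedClippedGD}(\calD,\rho,\delta)$}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} dataset $\calD\in\calS^n$, privacy parameter $\rho>0$, failure probability $\delta\in(0,1)$
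\State Set $R,C$ by \eqref{eq:params}, let $I\gets\lfloor\log_2n\rfloor$, and let $x_0$ be any fixed point of $\X$
\For{$i=1,\dots,I$}
\State $\calD_i\gets$ the next $m_i:=2^{I-i}$ unused samples of $\calD$, \ $\lambda_i\gets36\cdot32^i\cdot\frac RD$
\State $x_i\gets\ProxGD(\calD_i,x_{i-1},\lambda_i,C,\rho)$
\EndFor
\State \textbf{return} $x_I$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
In the setting of Definition~\ref{def:sco}, let $n\ge1$, $\rho>0$ and $\delta\in(0,1)$. Algorithm~\ref{alg:main} is $\rho$-CDP and queries at most $n^2$ sample gradients. If $\calD\sim\calP^n$, then with probability at least $1-\delta$,
\[F(x_I)-F(x^\star)\le1200\left(G_2D\sqrt{\frac{\log\frac9\delta}n}+G_kD\left(\frac{\sqrt{d+\log\frac9\delta}}{n\sqrt\rho}\right)^{1-\frac1k}\right).\]
\end{theorem}
\begin{proof}
The batches use $\sum_im_i<n$ samples and at most $\sum_im_i^2\le n^2$ queries. A given sample lies in at most one batch $\calD_i$. The earlier phases do not see it, phase $i$ is $\rho$-CDP for every value of $x_{i-1}$, and the later phases are postprocessing. This proves privacy.

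For utility we must show that the excess loss is at most $1200DR$. By the choice of $C$,
\[\frac{Cq}n\le G_2\sqrt{\frac qn}\qquad\text{and}\qquad C\gamma\le G_k\gamma^{1-\frac1k}.\]
Whichever term attains the minimum defining $C$, \eqref{eq:tau} gives $\tau\le R$. Hence $\Err(n,q)\le3R$. Since $m_i\ge n/2^{i+1}$, a termwise comparison gives
\begin{equation}\label{eq:scale}
\Err(m_i,iq)\le i\,2^{i+1}\Err(n,q)\le3\cdot4^iR.
\end{equation}

Let $p_0:=x^\star$, and for $i\in[I]$ let $p_i$ be the proximal point \eqref{eq:prox} with $\bar x=x_{i-1}$ and $\lambda=\lambda_i$. The batch $\calD_i$ is independent of $x_{i-1}$, so we may apply Proposition~\ref{prop:solver} conditionally on $x_{i-1}$, with $u=iq$. The failure probabilities sum to at most $8\sum_{i\ge1}e^{-iq}\le9e^{-q}=\delta$. Outside these failures, \eqref{eq:scale} and the choice of $\lambda_i$ give
\begin{equation}\label{eq:dist}
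\norm{x_i-p_i}\le8^{-i}D\qquad\text{for all }0\le i\le I,
\end{equation}
where the case $i=0$ is the diameter bound.

Comparing $p_i$ with the competitor $p_{i-1}$ in \eqref{eq:prox} shows $F(p_i)\le F(p_{i-1})+\frac{\lambda_i}2\norm{p_{i-1}-x_{i-1}}^2$. We telescope these inequalities, then use that $F$ is $G_2$-Lipschitz and apply \eqref{eq:dist}:
\begin{align*}
F(x_I)-F(x^\star)&\le G_2\norm{x_I-p_I}+\sum_{i\in[I]}\frac{\lambda_i}2\norm{p_{i-1}-x_{i-1}}^2\\
&\le\frac{G_2D}{8^I}+1152\,DR\sum_{i\in[I]}2^{-i}\le1153\,DR.
\end{align*}
The last step uses $8^I\ge n$ and $G_2/n\le R$.
\end{proof}

Theorem~\ref{thm:main} contains the main theorem of \cite{ALT24}. Indeed, for $\delta\le\frac12$ we have $2\le q\le5\log\frac1\delta$, and so $\sqrt{d+q}\le q\sqrt d\le5\sqrt d\log\frac1\delta$. This gives \eqref{eq:alt} with a universal constant, independent of $k$, and $n^2\le\max(n^2,n^3\rho/d)$.

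\subsection{Optimal expected loss}\label{ssec:expect}

Algorithm~\ref{alg:solver} does not depend on the parameter $u$ in its guarantee, so the same proof controls the entire tail of the excess loss.

\begin{corollary}\label{cor:expect}
With $\delta=\frac12$ and $\calD\sim\calP^n$, the output of Algorithm~\ref{alg:main} satisfies
\[\E[F(x_I)-F(x^\star)]=O\left(\frac{G_2D}{\sqrt n}+G_kD\left(\frac{\sqrt d}{n\sqrt\rho}\right)^{1-\frac1k}\right).\]
\end{corollary}
\begin{proof}
Here $q=\log18$, so $DR$ is at most twice \eqref{eq:lower}. For $\theta\ge1$, repeat the proof of Theorem~\ref{thm:main} with $u=\theta iq$. The right-hand sides of \eqref{eq:scale} and \eqref{eq:dist} grow by a factor $\theta$, so the excess loss is at most $1200\,\theta^2DR$ except with probability $9e^{-\theta q}$. Integrating, its expectation is at most
\[1200\,DR\left(1+\int_1^\infty18\,\theta e^{-\theta q}\,d\theta\right)\le2400\,DR.\qedhere\]
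\end{proof}

\end{document}
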